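\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\def\A{\mathcal{A}}\def\B{\mathcal{B}}\def\C{\mathcal{C}}\def\D{\mathcal{D}}
\def\E{\mathcal{E}}\def\F{\mathcal{F}}\def\H{\mathcal{H}}\def\O{\mathcal{O}}
\def\T{\mathcal{T}}\def\cP{\mathcal{P}}\def\cS{\mathcal{S}}\def\cW{\mathcal{W}}
\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\Coh}{\mathsf{Coh}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbb{R}Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sEnd}{\E\mathit{nd}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{definition}
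\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\title[Twisted surfaces with $2$-tilting bundles]{A characterization of twisted surfaces with $2$-tilting bundles over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A tilting bundle on a surface is called $2$-tilting if its endomorphism algebra has global dimension two, the least possible value. Tomonaga showed that over an algebraically closed field such bundles exist exactly on weak del Pezzo surfaces. We characterize their existence over every field. The surface $X$ is only assumed to be regular, so it may be geometrically non-reduced, and the bundles may be twisted by any Brauer class $\alpha$.

The first main result states that an $\alpha$-twisted $2$-tilting bundle exists if and only if $X$ is weak del Pezzo, $H^1(X,\O_X)=0$, and some $\alpha$-twisted exceptional bundle $E$ satisfies $K_X^2(\rk E)^2>4\dim\End E$.

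Second, we make the last condition explicit. For smooth $X$ it says that a root system attached to $(X,\alpha)$ has only components of type $A$. This holds whenever $K_X^2$ times the order of $\alpha$ modulo constant classes is at least $5$. For regular $X$ and $\alpha=0$ it says that the minimal models of $X$ have degree at least $5$.

As an application, we determine which anti-canonical cones over regular del Pezzo surfaces have graded non-commutative crepant resolutions, twisted or not.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Throughout, $k$ is an arbitrary field. A \emph{surface} is a regular projective integral $k$-scheme $X$ of dimension two with $H^0(X,\O_X)=k$. It is \emph{weak del Pezzo} if $-K_X$ is nef and big.

The endomorphism algebra of a tilting bundle on a surface has global dimension at least two. When equality holds, the bundle is called \emph{$2$-tilting}. The algebra is then $2$-representation infinite in the sense of \cite{HIO}, and its preprojective algebra is a non-commutative crepant resolution (NCCR) of the anti-canonical ring \cite{VdB,Tom}. Tomonaga proved the following, settling the variety case of a conjecture of Chan \cite{Cha}.

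\begin{Thm}[{\cite[Theorems 3.1 and 3.8]{Tom}}]\label{old}
A surface with a $2$-tilting bundle is weak del Pezzo and has $H^1(X,\O_X)=0$. If $k$ is algebraically closed, then every weak del Pezzo surface has a $2$-tilting bundle with $\O_X$ as a direct summand.
\end{Thm}

The first assertion holds over every field, but the second does not. Moreover, over a non-closed field a weak del Pezzo surface can have non-trivial classes $\alpha\in\Br X$. Each gives a category $\Coh(X,\alpha)$ of twisted sheaves, and hence another possible source of $2$-representation infinite algebras. We treat all pairs $(X,\alpha)$. An object is called \emph{exceptional} if its endomorphism ring is a division algebra and it has no self-extensions in nonzero degrees.

\begin{Thm}[Theorem \ref{main}]\label{intromain}
For a surface $X$ and $\alpha\in\Br X$, the following are equivalent.
\begin{enumerate}
\item $(X,\alpha)$ has a $2$-tilting bundle.
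\item $X$ is weak del Pezzo, $H^1(X,\O_X)=0$, and $(X,\alpha)$ has an exceptional bundle $E$ with $K_X^2(\rk E)^2>4\dim_k\End E$.
\end{enumerate}
\end{Thm}

Thus a single exceptional bundle of large enough rank produces a $2$-tilting bundle.

For smooth surfaces the condition can be read off from the Picard lattice. Let $X$ be smooth weak del Pezzo, and let $X_s$ be its base change to a separable closure. The class $\alpha$ vanishes on $X_s$. So a nonzero $\alpha$-twisted bundle $W$ gives an ordinary bundle $W_s$ on $X_s$, up to tensoring with a line bundle. The set
\[
\Phi(X,\alpha):=\{\lambda\in\Pic X_s\mid \lambda^2=-2,\ \ \lambda\cdot\Pic X=0,\ \ \lambda\cdot c_1(W_s)\in(\rk W)\Z\}
\]
is a finite root system, possibly empty, and does not depend on $W$.

\begin{Thm}[Theorem \ref{smooth}, Corollary \ref{order}]\label{introsmooth}
Let $X$ be a smooth weak del Pezzo surface and $\alpha\in\Br X$.
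\begin{enumerate}
\item $(X,\alpha)$ has a $2$-tilting bundle if and only if all components of $\Phi(X,\alpha)$ are of type $A$.
\item This is the case if $nK_X^2\geq5$, where $n$ is the order of $\alpha$ modulo the image of $\Br k$.
\end{enumerate}
\end{Thm}

For example, a smooth cubic surface of Picard rank one has no $2$-tilting bundle, but it has an $\alpha$-twisted one for every non-constant class $\alpha$.

For $\alpha=0$ we obtain an explicit answer without assuming smoothness. A \emph{minimal model} of $X$ is a surface reached from $X$ by contracting exceptional curves of the first kind until none is left.

\begin{Thm}[Theorem \ref{untw}]\label{intrountw}
A surface $X$ has a $2$-tilting bundle if and only if it is weak del Pezzo, $H^1(X,\O_X)=0$, and some (equivalently, every) minimal model $Y$ of $X$ has $K_Y^2\geq5$. The bundle can be chosen with $\O_X$ as a direct summand.
\end{Thm}

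For algebraically closed $k$ this is Theorem \ref{old}. The condition on $H^1$ is needed, since there are regular del Pezzo surfaces of arbitrarily large degree with $H^1(X,\O_X)\neq0$ \cite{Tan}. When $X$ is not smooth and $\alpha\neq0$, we have no criterion more explicit than Theorem \ref{intromain}. In Theorem \ref{nccr} we show that the same conditions decide the existence of graded NCCRs of del Pezzo cones.

The degree bound $5$ is familiar from work on smooth untwisted surfaces. Auel and Bernardara \cite{AB} showed that the three-block collections of Karpov and Nogin \cite{KN} descend to del Pezzo surfaces of Picard rank one exactly in degrees at least $5$. Over perfect fields, Vial \cite{Via} studied exceptional sequences with endomorphism rings $k$. Also over perfect fields, Elagin, Schneider and Shinder \cite{ESS} constructed canonical semiorthogonal decompositions. They showed that all components come from division algebras exactly for the geometrically rational surfaces with a model of degree at least $5$. These papers do not address global dimension two. Their method is Galois descent, which is not enough for regular surfaces that become singular or non-reduced over $\overline k$.

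Our construction takes place over $k$. We restrict the $t$-structures given by slope stability to the orthogonal of $E$, in the spirit of \cite{BLMS}. The inequality in Theorem \ref{intromain} forces one of the hearts to have finite length, and its projective generator turns out to be a vector bundle. For the converse we extend the rank reduction of Perling \cite{Per} and Kuznetsov \cite{Kuz}, which is based on the toric systems of \cite{HP11}, to objects with arbitrary division algebras of endomorphisms. Restriction to an anti-canonical curve is used throughout, following \cite{KO,Tom}.

\subsection*{Conventions}
Dimensions and intersection numbers are taken over $k$, and $(-)^*$ is the $k$-dual. We write $K=K_X$, $\omega=\omega_X$, $d=K^2$ and $\D(X,\alpha)=\D^b(\Coh(X,\alpha))$. Sheaves and bundles on $(X,\alpha)$ are $\alpha$-twisted. We put $\Hom^i(U,V)=\Hom(U,V[i])$. The lattice $\Num X$ is $\Pic X$ modulo numerical equivalence. For Castelnuovo's criterion and the minimal model program for regular surfaces, see \cite[Sections 2 and 3]{BFSZ}.

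\section{Higher representation infinite algebras from twisted surfaces}

Let $X$ be a surface and $\alpha\in\Br X$. The category $\D(X,\alpha)$ has the Serre functor $-\otimes\omega[2]$. Fix a nonzero bundle $W$ on $(X,\alpha)$, with $W=\O_X$ if $\alpha=0$, and put
\[
\ch U=(\rk U,c_1(U),\ch_2U):=\frac{\ch(W^\vee\otimes U)}{\sqrt{\ch(W^\vee\otimes W)}}\in\Q\oplus(\Num X)_\Q\oplus\Q .
\]
These classes span the target. If $\ch U=(r,c,s)$ and $\ch V=(r',c',s')$, then Riemann--Roch reads
\begin{equation}\label{RR}
\chi(U,V)=rr'\chi(\O_X)-\tfrac12K\cdot(rc'-r'c)+rs'+r's-c\cdot c'.
\end{equation}
This form is non-degenerate. For $r\neq0$ put $\nu(U)=c/r$ and $a(U)=\chi(U,U)/r^2$. When $rr'\neq0$, formula \eqref{RR} becomes
\begin{equation}\label{RR2}
\frac{2\chi(U,V)}{rr'}=B^2-K\cdot B+a(U)+a(V),\qquad B=\nu(V)-\nu(U).
\end{equation}

Write $\delta(U)=\dim\End U$. If $\End U$ is a division algebra, then $\delta(U)$ divides the dimension of every $\Hom^i(U,V)$ and $\Hom^i(V,U)$. Taking $V=W\otimes\O_x$ for a fixed closed point $x$, we find a constant $z$ such that
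\begin{equation}\label{endbound}
\delta(U)\leq z\,|\rk U|\qquad\text{if $\End U$ is a division algebra and }\rk U\neq0.
\end{equation}

\begin{Def}
An object $T$ of a triangulated category is \emph{presilting} if $\Hom^{>0}(T,T)=0$, and \emph{pretilting} if $\Hom^{\neq0}(T,T)=0$. It is \emph{silting}, respectively \emph{tilting}, if in addition $\thick T$ is the whole category. A tilting object is \emph{$2$-tilting} if $\End T$ has global dimension at most $2$.
\end{Def}

A cohomological functor $h$ has \emph{finite type} if $\sum_i\dim h(U[i])<\infty$ for all $U$.

\begin{Lem}\label{rep}
Let $\C$ be a component of a semiorthogonal decomposition of $\D(X,\alpha)$. Every cohomological functor of finite type on $\C$, covariant or contravariant, is representable. In particular, $\C$ is admissible, and the endomorphism algebra of a tilting object of $\C$ has finite global dimension.
\end{Lem}
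\begin{proof}
The category $\D^b(\Coh X)$ has a strong generator $G$ because $X$ is regular \cite{Nee}. Let $N$ be the kernel of the trace $\sEnd W\to\O_X$. Splice the sequences
\[0\to N^{\otimes(i+1)}\to\sEnd W\otimes N^{\otimes i}\to N^{\otimes i}\to0\qquad(i=0,1,2).\]
Since $H^3(N^{\otimes3})=0$, the sheaf $\O_X$ is a summand of a complex with the three terms $\sEnd W\otimes N^{\otimes i}$. Tensoring this with an arbitrary object shows that $W\otimes G$ is a strong generator of $\D(X,\alpha)$. Its projection is a strong generator of $\C$. By \cite[Theorem 1.3]{BV}, functors of finite type are representable on any Ext-finite, idempotent complete, strongly generated category. This applies to $\C$ and to $\C^{\rm op}$.

Applied to $\Hom(-,U)$ and $\Hom(U,-)$, representability gives both adjoints of the inclusion. If $\C\simeq\per A$, applying it to $\Hom(-,S)$ shows that each simple $A$-module $S$ is perfect.
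\end{proof}

The next statement is \cite[Proposition 1.4 and Lemma 1.5]{Tom} for the abelian category $\Coh(X,\alpha)$.

\begin{Lem}\label{crit}
A tilting bundle $T$ on $(X,\alpha)$ is $2$-tilting if and only if $\Ext^{>0}(T,T\otimes\omega^{-1})=0$. In that case $\End T$ is $2$-representation infinite, and $\Ext^{>0}(T,F)=0$ implies $\Ext^{>0}(T,F\otimes\omega^{-1})=0$ for every sheaf $F$.
\end{Lem}

\section{Preliminaries}

\subsection{Exceptional sequences and universal extensions}

A sequence $(E_1,\dots,E_n)$ of exceptional objects is \emph{exceptional} if $\RHom(E_j,E_i)=0$ for $j>i$. It is \emph{full} if it generates the category. An adjacent pair $(E,F)$ can be replaced by its left mutation $(F',E)$ or its right mutation $(F,E')$, where
\begin{equation}\label{mut}
\pm[F']=\frac{\chi(E,F)}{\delta(E)}[E]-[F],\qquad \pm[E']=\frac{\chi(E,F)}{\delta(F)}[F]-[E].
\end{equation}
The signs can be adjusted by shifts, and $\End F'\cong\End F$, $\End E'\cong\End E$.

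We use the universal extensions of Hille and Perling \cite{HP14} in the following form.

\begin{Lem}\label{glue}
Let $U$ and $V=\bigoplus_jV_j$ be pretilting bundles with $\RHom(V,U)=0$ and $\Ext^2(U,V)=0$. Form the universal extension
\[0\to V':=\bigoplus_jV_j\otimes_k\Ext^1(U,V_j)^*\to U'\to U\to0 .\]
Then $U'\oplus V$ is pretilting and $\thick(U'\oplus V)=\thick(U\oplus V)$.
\end{Lem}
\begin{proof}
The map $\Hom(V',V)\to\Ext^1(U,V)$ is onto, so $\Ext^{>0}(U',V)=0$. We also have $\RHom(U',U)=\RHom(U,U)$ and $\RHom(V,U')=\RHom(V,V')$. The remaining assertions follow from the defining sequence.
\end{proof}

\subsection{The generic anti-canonical curve}\label{curve}

For the rest of this section, $X$ is weak del Pezzo and $H^1(X,\O_X)=0$. Then $\chi(\O_X)=1$ and $h^0(-K)\geq d+1$. Let $k'$ be the function field of the projective space $|-K|$, and let $C\subset X_{k'}$ be the generic member. Since $k'/k$ is purely transcendental, $-\otimes_kk'$ preserves finite-dimensional division algebras and local algebras.

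\begin{Prop}\label{generic}
The curve $C$ is regular and integral, and it dominates $X$. Moreover, $H^0(\O_C)=k'$ and $\omega_C\cong\O_C$.
\end{Prop}
\begin{proof}
The last two claims follow from $H^0(\omega)=H^1(\omega)=0$ and adjunction. Write $C=M+F$, where $F$ is the fixed part. Away from the finite base locus of the mobile part, its universal divisor is a projective bundle over $X$. Hence $M$ is integral, dominates $X$, and is regular outside that base locus.

The divisor $M$ is nef, so $K\cdot M<0$ by the Hodge index theorem. Thus $H^1(\O_M(M))$, which is dual to $H^0(\O_M(K))$, vanishes. It follows that $H^{>0}(\O(M))=0$ and
\[d+1\leq h^0(M)=1-K\cdot M-\chi(\O_M)\leq d+1-\chi(\O_M).\]
If $F\neq0$, then $h^1(\O_M)\leq h^2(-M)=h^0(-F)=0$. This gives $\chi(\O_M)>0$, a contradiction. So $C=M$.

Let $x\in C$ be a base point and put $L=\omega^{-1}|_C$. All sections of $L$ extend to $X_{k'}$, so they vanish at $x$. Hence $H^0(\mathfrak m_xL)$ and $H^1(\mathfrak m_xL)$ are both nonzero. By duality there are nonzero maps $\O_C\to\mathfrak m_xL\to\O_C$. Their composite is a nonzero constant, so $\mathfrak m_xL\cong\O_C$. Thus $\mathfrak m_x$ is invertible, and $C$ is regular at $x$.
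\end{proof}

Write $U_C$ for the derived pullback of $U\in\D(X,\alpha)$ to $C$.

\begin{Lem}\label{res}
The map $\Hom^i(U,V)\otimes_kk'\to\Hom^i(U_C,V_C)$ is bijective
\begin{enumerate}
\item for $i\leq0$, if $\Hom^{>0}(V,U)=0$;
\item for all $i$, if $\RHom(V,U)=0$.
\end{enumerate}
It is surjective for $i=0$ if $\Hom^1(V,U)=0$.
\end{Lem}
\begin{proof}
Use $0\to\omega\to\O\to\O_C\to0$ and Serre duality. In the long exact sequence the map lies between $\Hom^{2-i}(V,U)^*\otimes k'$ and $\Hom^{1-i}(V,U)^*\otimes k'$.
\end{proof}

The category $\Coh(C,\alpha)$ is hereditary, and $\Ext^1(F,G)$ is dual to $\Hom(G,F)$. So Harder--Narasimhan filtrations split, and every indecomposable complex is a shift of a semistable sheaf. Here torsion sheaves are semistable of slope $\infty$.

The semistable sheaves of a fixed slope form a length category with the same duality. It is therefore a direct sum of mutually orthogonal uniserial categories, one for each stable sheaf $S$ (see \cite[Section 1]{CK}). We write $S^{[l]}$ for the indecomposable object of length $l$ with composition factors $S$. Its subobjects form a chain.

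Put $\mu(U)=-K\cdot\nu(U)$, which is the slope of $U_C$. By Lemma \ref{res}(1), an indecomposable presilting object has indecomposable restriction. In particular, if $U$ is an indecomposable pretilting bundle, then $U_C$ is semistable. Restricting saturated subsheaves to $C$ shows that $U$ itself is $\mu$-semistable.

\subsection{Silting objects and exceptional bundles}

\begin{Prop}\label{silt}
If $\D(X,\alpha)$ has a silting object, then it has a full exceptional sequence.
\end{Prop}
\begin{proof}
Each indecomposable summand of a basic silting object restricts to some $S^{[l]}[n]$. By Lemma \ref{res}(1), different summands have non-isomorphic restrictions. Group the summands according to $(n,S)$, and order the groups lexicographically by $n$ and the slope of $S$, breaking ties arbitrarily. On $C$ there are no morphisms of degree $\leq0$ from a group to an earlier one, and none of negative degree inside a group. By Lemma \ref{res}(1), the groups are pretilting and give a semiorthogonal decomposition.

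Let $U_1,\dots,U_t$ be one group, with lengths $l_1<\dots<l_t$, and put $U_0=0$, $l_0=0$. For $i\geq2$, the non-injective maps $S^{[l_{i-1}]}\to S^{[l_i]}$ form a proper subspace of $\Hom(U_{i-1},U_i)\otimes k'$. So some map $U_{i-1}\to U_i$ restricts to an injection. Let $E_i$ be its cone, and put $E_1=U_1$.

By uniseriality, $\Hom(U_j,U_{i-1})\to\Hom(U_j,U_i)$ is bijective for $j<i$ and injective for $j=i$. Hence $\RHom(U_j,E_i)=0$ for $j<i$, and $\RHom(E_i,E_i)=\RHom(U_i,E_i)$ lies in degree $0$. Thus $(E_t,\dots,E_1)$ is a semiorthogonal sequence of pretilting objects generating the same subcategory as the group.

The algebra $\End E_i$ is local, because $(E_i)_C\cong S^{[l_i-l_{i-1}]}[n]$. It has finite global dimension by Lemma \ref{rep}, so it is a division algebra.
\end{proof}

The next argument follows the ideas of \cite{KO} and \cite{OU}.

\begin{Lem}\label{bundle}
If $E$ is an exceptional object of nonzero rank, then there is an exceptional bundle of rank $|\rk E|$.
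\end{Lem}
\begin{proof}
By Lemma \ref{res}, $\End E_C$ is a division algebra. After a shift, $E_C$ is therefore a stable bundle, and $E_{k'}$ is a bundle near $C$. Consider the spectral sequence
\[E_2^{p,q}=\bigoplus_i\Ext^p(\H^iE,\H^{i+q}E)\Rightarrow\Hom^{p+q}(E,E).\]
The term $E_2^{1,0}$ survives, as $0\leq p\leq2$. So $\Ext^1(\H^0E,\H^0E)=0$.

Let $F$ be the quotient of $\H^0E$ by its torsion subsheaf $F_0$. Then $\Hom(F_0,F)=0$ and $\Ext^2(F,F_0)=\Hom(F_0,F\otimes\omega)^*=0$. Under these two vanishings, Mukai's lemma \cite[Lemma A.2]{Tom} gives $\dim\Ext^1(F,F)\leq\dim\Ext^1(\H^0E,\H^0E)=0$. By \eqref{RR}, the bundle $G=F^{\vee\vee}$ has $\chi(G,G)\geq\chi(F,F)>0$.

We have $G_C\cong E_C$, and restriction to $C$ is injective on maps between bundles since $C$ dominates $X$. So $\End G$ is a division algebra and $\Ext^2(G,G)=\Hom(G,G\otimes\omega)^*=0$. Now $\dim\Ext^1(G,G)$ is a multiple of $\delta(G)$ smaller than $\delta(G)$, so it is zero.
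\end{proof}

\section{Main results}

The first three subsections prove the following.

\begin{Thm}\label{main}
Let $X$ be a surface and $\alpha\in\Br X$. If $(X,\alpha)$ has a $2$-tilting bundle, then $X$ is weak del Pezzo and $H^1(X,\O_X)=0$. For $X$ with these two properties, the following are equivalent.
\begin{enumerate}
\item $(X,\alpha)$ has a $2$-tilting bundle.
\item $\D(X,\alpha)$ has a silting object.
\item $\D(X,\alpha)$ has a full exceptional sequence.
\item $(X,\alpha)$ has exceptional bundles of arbitrarily large rank.
\item $(X,\alpha)$ has an exceptional bundle $E$ with $d(\rk E)^2>4\delta(E)$.
\end{enumerate}
\end{Thm}

\subsection{A twisted $2$-tilting bundle forces weak del Pezzo}

For $\alpha=0$ this is part of Theorem \ref{old}. The proof of $H^1(X,\O_X)=0$ in \cite{Tom} uses an object of rank one, which need not exist here.

\begin{Prop}\label{nece}
If $(X,\alpha)$ has a $2$-tilting bundle $T$, then $X$ is weak del Pezzo and $H^1(X,\O_X)=0$.
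\end{Prop}
\begin{proof}
Put $\E=\sEnd T$, $A=\End T$ and $r=\rk T$. Let $N$ be the kernel of the trace $\E\to\O_X$. We claim that the commutator map $A\otimes_k\E\to N$ is onto. This can be checked at points $x\in X(\overline k)$.

Under the trace form, the orthogonal of the image at $x$ is the centralizer of $A$ in $\End(T_x)$. The bundle $T_{\overline k}$ is a pretilting compact generator of the quasi-coherent derived category of $(X_{\overline k},\alpha)$. The resulting equivalence sends the skyscraper sheaf at $x$ to the $A_{\overline k}$-module $T_x^\vee$. So the centralizer is $\overline k$, and the claim follows. Since $H^{>0}(\E)=0$, we get $H^2(N)=0$, and then $H^{>0}(\O_X)=0$.

Let $\Gamma\subset X$ be a curve and $F$ a sufficiently ample twist of $T|_\Gamma$. By Lemma \ref{crit},
\[0\leq\chi(T,F\otimes\omega^{-n})=\chi(T,F)-nr^2K\cdot\Gamma\qquad(n\geq0).\]
So $-K$ is nef and $d\geq0$.

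Next, $H^0(\omega^2)\subseteq H^0(\E\otimes\omega^2)=\Ext^2(T,T\otimes\omega^{-1})^*=0$, so $h^0(-K)\geq1+d$. Take $D\in|-K|$. It is nonzero because $H^0(\omega)=0$. The nonzero sheaf $G=(T\otimes\omega^{-1})|_D$ has $\Ext^{>0}(T,G)=0$. Since $T$ generates,
\[0<\dim\Hom(T,G)=\chi(T,T\otimes\omega^{-1})-\chi(T,T)=r^2d.\qedhere\]
\end{proof}

In Subsections \ref{exist} and \ref{reduce}, $X$ is weak del Pezzo and $H^1(X,\O_X)=0$.

\subsection{A large exceptional bundle gives a $2$-tilting bundle}\label{exist}

\begin{Prop}\label{gap}
Let $E\neq0$ be a direct sum, with positive multiplicities, of the members of an exceptional sequence of bundles with the same slope $\mu$. Assume $4\chi(E,E)<d(\rk E)^2$.
\begin{enumerate}
\item The category $\A=\{G\mid\RHom(E,G)=0\}$ has a silting object $P$.
\item If $E$ is exceptional, then $P$ can be chosen so that $P\oplus E$ is a tilting bundle.
\end{enumerate}
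\end{Prop}
\begin{proof}
Let $H=-K+\varepsilon H_0$, where $H_0$ is ample and $\varepsilon>0$ is rational. Put $\mu_H=H\cdot\nu$ and $\beta_0=\mu_H(E)+K\cdot H/2$. Write $\mu_H^{\pm}$ for the extreme Harder--Narasimhan slopes. Since $E$ is $\mu$-semistable,
\[\mu(E)+\varepsilon\mu^-_{H_0}(E)\leq\mu_H^-(E)\leq\mu_H^+(E)\leq\mu(E)+\varepsilon\mu^+_{H_0}(E).\]
So we can fix $\varepsilon$ such that $\mu_H^+(E\otimes\omega)<\beta_0<\mu_H^-(E)$.

For $G\in\A$ of nonzero rank, \eqref{RR2} and the Hodge index theorem give
\[
a(G)=\frac d4-a(E)-\Bigl(\nu(G)-\nu(E)-\frac K2\Bigr)^2\geq\frac d4-a(E)-\frac{(\mu_H(G)-\beta_0)^2}{H^2}.
\]
By assumption $a(E)<d/4$. Hence there are $c>0$ and an open interval $I\ni\beta_0$, lying between $\mu_H^+(E\otimes\omega)$ and $\mu_H^-(E)$, such that
\begin{equation}\label{pos}
\chi(G,G)\geq c(\rk G)^2\qquad\text{if }G\in\A\text{ and }\mu_H(G)\in I.
\end{equation}

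\emph{Step 1: a family of hearts in $\A$.}
For $\beta\in I$, let $\F_\beta$ consist of the torsion-free sheaves with $\mu_H^+\leq\beta$. Let $\T_\beta$ consist of the sheaves whose torsion-free part has $\mu_H^->\beta$ or is zero. Tilting at this torsion pair gives a bounded $t$-structure with heart $\B_\beta=\langle\F_\beta[1],\T_\beta\rangle$.

We have $E\in\T_\beta$ and $E\otimes\omega\in\F_\beta$. So $\Hom(E,\F_\beta)=0=\Ext^2(E,\T_\beta)$, and $\RHom(E,-)$ sends $\B_\beta$ to complexes in degrees $0$ and $1$. For $G\in\A$, the truncations for this $t$-structure satisfy
\[\RHom(E,\tau_{\leq0}G)\cong\RHom(E,\tau_{\geq1}G)[-1].\]
The left side lies in degrees $\leq1$ and the right side in degrees $\geq2$, so both vanish. Thus the $t$-structure restricts to $\A$, with heart $\A_\beta=\A\cap\B_\beta$.

\emph{Step 2: only finitely many slopes occur.}
For $\gamma\in I$, let $\cS_\gamma$ be the class of nonzero torsion-free $\mu_H$-semistable sheaves of slope $\gamma$ in $\A$. The function $\theta_\gamma=H\cdot c_1-\gamma\rk$ is non-negative on $\B_\gamma$. Suppose that $0\neq M\in\A_\gamma$ has $\theta_\gamma(M)=0$. Then $\H^0M$ has finite length, and $\H^{-1}M$ is zero or semistable of slope $\gamma$. For $\beta<\gamma$ in $I$ both sheaves lie in $\B_\beta$, so they are the cohomology objects of $M$ for that heart. By Step 1 they lie in $\A$. A sheaf of finite length in $\A$ is zero, so $M\in\cS_\gamma[1]$.

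Consequently, if $G\in\cS_\gamma$ has minimal rank, then $G[1]$ is simple in $\A_\gamma$, and $\End G$ is a division algebra. Also $\Ext^2(G,G)=0$, because $K\cdot H<0$. Now \eqref{pos} and \eqref{endbound} give
\[c(\rk G)^2\leq\chi(G,G)\leq\delta(G)\leq z\rk G.\]
So $\rk G\leq z/c$, which bounds the denominator of $\gamma$. Thus $\cS_\gamma$ is empty for all but finitely many $\gamma\in I$.

\emph{Step 3: a heart of finite length.}
Choose $\beta<\beta'$ in $I$ such that $\cS_\gamma$ is empty for all $\gamma\in(\beta,\beta']$. Suppose that $M\in\A_\beta$ is not in $\A_{\beta'}$. Then the last Harder--Narasimhan quotient $Q$ of $\H^0M$ has slope $\gamma\in(\beta,\beta']$. The fibre of $M\to Q$ lies in $\B_\gamma$, and $Q\in\B_\gamma[-1]$. Step 1 gives $Q\in\cS_\gamma$, a contradiction. So $\A_\beta\subseteq\A_{\beta'}$.

Take a rational $\gamma\in(\beta,\beta')$. For $M\in\A_\beta$ we have $\H^{-1}M\in\F_\beta$ and $\H^0M\in\T_{\beta'}$. Hence $\theta_\gamma(M)>0$ unless $M$ is a sheaf of finite length, in which case $M=0$. The values of $\theta_\gamma$ are discrete, so $\A_\beta$ is a length category.

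\emph{Step 4: the silting object.}
Let $J$ be the injective envelope, in the ind-completion of $\A_\beta$, of the direct sum of the simple objects. The functor $\Hom(-,J)^*$ on $\A_\beta$ is exact and faithful and has finite-dimensional values. Compose it with the cohomology functor $\H^0_\beta\colon\A\to\A_\beta$. By Lemma \ref{rep}, the composite is $\Hom(P,-)$ for some $P\in\A$. Thus
\begin{equation}\label{detect}
\Hom^i(P,G)=0\iff\H^i_\beta G=0\qquad(G\in\A).
\end{equation}
In particular $\Hom(P,\A^{\geq1})=0$. So $P\in\A^{\leq0}$, and $P$ is presilting.

For $G\in\A^{\leq0}$, the cone of $\Hom(P,G)\otimes P\to G$ lies in $\A^{\leq-1}$ by \eqref{detect}. Iterating, we get maps $G\to G_n\in\A^{\leq-n}$ with fibres in $\thick P$. They vanish for $n\gg0$, as $\Coh(X,\alpha)$ has finite global dimension. So $G\in\thick P$, which proves (1).

\emph{Step 5: local freeness.}
Let $E$ be exceptional, and let $V\in\T_\beta$ satisfy $\Ext^{>0}(E,V)=0$. Then $\Hom(E,V)$ is free over $\End E$, say of rank $m$. Serre duality provides a map $V\to(E\otimes\omega)^m[2]$ that becomes an isomorphism under $\RHom(E,-)$. Its fibre $V'$ has $\H^{-1}V'=(E\otimes\omega)^m$ and $\H^0V'=V$, so $V'\in\A_\beta$. Serre duality also gives $\RHom(P,E\otimes\omega)=0$. Therefore $\RHom(P,V)=\RHom(P,V')$ lies in degree $0$.

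Taking $V=W\otimes\O_x$ for all closed points $x$ shows that $P$ is a bundle. Taking $V=E$ shows that $P\oplus E$ is tilting.
\end{proof}

The next step adapts the rotation argument of \cite[Proposition 3.10]{Tom} to tilting bundles.

\begin{Prop}\label{window}
Let $T$ be a tilting bundle on $(X,\alpha)$. Then there is a $2$-tilting bundle containing all indecomposable summands of $T$ of minimal slope.
\end{Prop}
\begin{proof}
Assume that $T$ is basic, and let $\mu_-\leq\mu_+$ be the extreme slopes of its indecomposable summands. Suppose first that $\mu_+-\mu_-<d$. Then $\Ext^1(T_C,(T\otimes\omega^{-1})_C)$ is dual to $\Hom((T\otimes\omega^{-1})_C,T_C)=0$. The sequence $0\to T\to T\otimes\omega^{-1}\to(T\otimes\omega^{-1})_C\to0$ over $k'$ and Lemma \ref{crit} show that $T$ is $2$-tilting.

Otherwise write $T=V\oplus F$, where $F$ collects the summands of slope $\mu_+$, and put $U=F\otimes\omega$. By semistability $\RHom(F,V)=0$. As $\thick V$ is admissible, Serre duality gives $\D(X,\alpha)=\langle\thick U,\thick V\rangle$. By Lemma \ref{res}(2) we have $\Ext^2(U,V)=0$, and $\Ext^1(U,V_j)=0$ for each indecomposable summand $V_j$ of slope greater than $\mu_+-d$.

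Lemma \ref{glue} gives a tilting bundle $U'\oplus V$. Here $U'_C$ is an extension of semistable bundles with slopes in $[\mu_-,\mu_+-d]$, so all summands of $U'$ have slopes in this interval. All basic tilting bundles have the same number of summands. So passing to the basic version of $U'\oplus V$ keeps $V$ and $\mu_-$, and lowers the sum of the slopes by at least $d$. This can happen only finitely often.
\end{proof}

\subsection{Full exceptional sequences give large exceptional bundles}\label{reduce}

When all endomorphism rings are $k$, the reduction to three or four objects below is due to Perling \cite{Per} and Kuznetsov \cite{Kuz}.

\begin{Prop}\label{red}
Assume that $\D(X,\alpha)$ has a full exceptional sequence. Then it has exceptional objects of arbitrarily large rank. Moreover, it has a full exceptional sequence $(F_1,\dots,F_n,Z_1,\dots,Z_s)$ with $r_i:=\rk F_i>0$ and $\rk Z_j=0$ for which the following holds. Let $K'$ be the projection of $K$ to the orthogonal complement of the classes $c_1(Z_j)$, and put $w_i=K'^2r_i^2/\delta(F_i)$. Then either
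\begin{enumerate}
\item[(a)] $n=3$, $(w_1+w_2+w_3)^2=w_1w_2w_3$, and no $w_i$ exceeds the sum of the other two; or
\item[(b)] $n=4$, $w_1=w_2$, $w_3=w_4$ and $1/w_1+1/w_3=1/4$.
\end{enumerate}
\end{Prop}
\begin{proof}
Take a full exceptional sequence with the largest possible number $s$ of members of rank zero, and move these to the end by mutations. Keeping them fixed, choose the $F_i$ so that $\sum_ir_i^2/\delta(F_i)$ is minimal. The minimum exists, because $\delta(F_i)$ divides $\chi(F_i,F_i\otimes\omega^{-1})-\chi(F_i,F_i)=r_i^2d$. After shifts, all $r_i$ are positive. Put $\nu_i=\nu(F_i)$ and $a_i=a(F_i)>0$.

The Chern characters of the sequence form a basis of $\Q\oplus(\Num X)_\Q\oplus\Q$. By \eqref{RR}, the classes $D_j=c_1(Z_j)$ are pairwise orthogonal with $D_j^2=-\delta(Z_j)$. So their orthogonal complement $\Sigma$ has dimension $n-2$ and signature $(1,n-3)$. In particular $n\geq3$ and $d':=K'^2\geq d$. The equation $\chi(Z_j,F_i)=0$ determines $\nu_i\cdot D_j$, so all differences $\nu_i-\nu_{i'}$ lie in $\Sigma$.

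\emph{Rotation.} Let $F_{n+1}$ be the right mutation of $F_1$ through $F_2,\dots,F_n$. Up to sign, its class $y$ is determined by $\chi(Z_j,y)=0$, by $\chi(y,F_i)=0$ for $2\leq i\leq n$, and by $\chi(y,y)=\delta(F_1)$. By \eqref{RR} and \eqref{RR2}, the class $\ch(F_1)e^{-K'}$ satisfies these equations. After a shift we thus have $r_{n+1}=r_1$, $a_{n+1}=a_1$ and $\nu_{n+1}=\nu_1-K'$. Continue in this way. Any $n$ consecutive $F_i$ are again a minimal choice.

\emph{Intersection numbers.} The classes $A_i=\nu_{i+1}-\nu_i\in\Sigma$ depend only on $i$ modulo $n$, and their sum is $-K'$. Put $b_i=-K\cdot A_i$, so that $\sum b_i=d'$. For $i<j<i+n$ and $B=\nu_j-\nu_i$, formula \eqref{RR2} and $\chi(F_j,F_i)=0$ give
\begin{equation}\label{pair}
B^2+K\cdot B=-a_i-a_j,\qquad\chi(F_i,F_j)=r_ir_j(b_i+\dots+b_{j-1}).
\end{equation}
Expanding the first equation, by induction on $j-i$, we obtain
\[
A_i^2=b_i-a_i-a_{i+1},\qquad A_{i-1}\cdot A_i=a_i,\qquad A_i\cdot A_j=0\quad(j\not\equiv i,i\pm1).
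\]
By \eqref{mut}, the two mutations of $(F_i,F_{i+1})$ multiply $r_{i+1}$ by $|1-b_i/a_i|$ and $r_i$ by $|1-b_i/a_{i+1}|$, respectively. These factors are nonzero by the choice of $s$, and hence at least $1$ by minimality. So for each $i$,
\begin{equation}\label{dich}
b_i\leq0\qquad\text{or}\qquad b_i\geq2\max(a_i,a_{i+1}).
\end{equation}
In the second case $A_i^2\geq|a_i-a_{i+1}|$.

\emph{The case $n=3$.} Here $A_i=-t_iK'$, with $\sum t_i=1$ and $d't_{i-1}t_i=a_i$. So all $t_i$ are positive, and $w_i=t_{i+1}/(t_1t_2t_3)$. This gives the equation in (a). By \eqref{dich} we have $t_{i-1}\leq1/2$, which gives the inequalities. Note also that
\[\frac{\chi(F_1,F_2)^2}{\delta(F_1)\delta(F_2)}=\frac{b_1^2}{a_1a_2}=\frac1{t_2t_3}>4.\]

\emph{The case $n\geq4$.} Suppose that $b_i\leq0$ for $n-2$ consecutive indices, say for $1\leq i\leq n-2$. With $x_0=x_{n-1}=0$ we get
\[\Bigl(\sum_{i=1}^{n-2}x_iA_i\Bigr)^2\leq-\sum_{i=1}^{n-1}a_i(x_i-x_{i-1})^2 .\]
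This makes $\Sigma$ negative definite, which is false. Hence there are distinct non-adjacent indices $i,j$ with $b_i,b_j>0$.

The classes $A_i$ and $A_j$ are nonzero and orthogonal, and their squares are non-negative. By the signature of $\Sigma$, they are isotropic and proportional. Then $i$ and $j$ have the same neighbours, so $n=4$. After a rotation, $A_1^2=A_3^2=0$, and therefore $a_1=a_2$ and $a_3=a_4$. The class $A_2-A_4$ is orthogonal to $A_1$, so it is a multiple of $A_1$. Thus $A_2^2+A_4^2=0$, and
\[d'=\sum b_i=\sum A_i^2+2\sum a_i=4(a_1+a_3).\]
This is (b). One of $b_1+b_2$ and $b_3+b_4$ is at least $2(a_1+a_3)$, so its square is at least $16a_1a_3$.

\emph{Large ranks.} In both cases \eqref{pair} yields an exceptional pair $(G_0,G_1)$ of positive ranks with $x:=\chi(G_0,G_1)/\sqrt{\delta(G_0)\delta(G_1)}>2$. Mutate it in both directions to get exceptional objects $G_j$ for $j\in\Z$. By \eqref{mut}, with suitable shifts the numbers $u_j=\rk G_j/\sqrt{\delta(G_j)}$ satisfy $u_{j+1}=xu_j-u_{j-1}$. Every nonzero solution of this recursion is unbounded.
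\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is Proposition \ref{nece}. The implication (1)$\Rightarrow$(2) is trivial, and (2)$\Rightarrow$(3) is Proposition \ref{silt}. Proposition \ref{red} and Lemma \ref{bundle} give (3)$\Rightarrow$(4), and \eqref{endbound} gives (4)$\Rightarrow$(5). Propositions \ref{gap}(2) and \ref{window} give (5)$\Rightarrow$(1).
\end{proof}

\subsection{Smooth surfaces and root systems of type $A$}

In this subsection $X$ is a smooth weak del Pezzo surface, so $H^1(X,\O_X)=0$. Let $k_s$ be a separable closure of $k$, with Galois group $G$. The surface $X_s$ is rational, and $\Pic X_s=\Pic X_{\overline k}$ \cite{Coo}. Thus $\Br X_s=0$, and the Euler form on $K_0(X_s)$ is unimodular.

Via $c_1$, the line bundles on $(X_s,\alpha)$ form a $G$-stable coset $\cP=\ell+\Pic X_s$ in $(\Pic X_s)_\Q$. In this notation
\[\Phi(X,\alpha)=\{\lambda\in\Pic X_s\mid\lambda^2=-2,\ \lambda\cdot\Pic X=0,\ \lambda\cdot\ell\in\Z\}.\]
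Changing $W$ translates $\cP$ by an element of $(\Pic X)_\Q$, so this set does not depend on $W$.

\begin{Thm}\label{smooth}
The pair $(X,\alpha)$ has a $2$-tilting bundle if and only if all components of $\Phi(X,\alpha)$ are of type $A$.
\end{Thm}

We first locate $\Phi(X,\alpha)$ in an affine Dynkin diagram. Let $d\leq6$. Then $K^\perp\subset\Pic X_s$ is the root lattice of type $E_8$, $E_7$, $E_6$, $D_5$, $A_4$ or $A_2+A_1$ for $d=1,\dots,6$. Its Weyl group is the group of isometries of $\Pic X_s$ fixing $K$ \cite[Chapter IV]{Man}. We use standard facts on affine Weyl groups \cite[Chapters V and VI]{Bou}.

Let $\cW$ be generated by the reflections in the affine roots $v\mapsto\lambda\cdot(v-\ell)+j$, where $\lambda$ is a root and $j\in\Z$. It preserves $\cP$ and acts on $(\Pic X_s)_\R/\R K$ as the affine Weyl group. Since $\Pic X_s$ is unimodular, the special points are the images of the elements of $\cP$. As $g\ell-\ell\in K^\perp$ for $g\in G$, the group $G$ acts through $\cW$.

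Take a general $G$-fixed point and a closed alcove containing it. The affine roots vanishing at this point are those vanishing on $(\Pic X)_\R$, and their linear parts form $\Phi(X,\alpha)$. The walls of the alcove through the point form a proper subdiagram $J$ of the affine Dynkin diagram. Then $J$ is the Dynkin diagram of $\Phi(X,\alpha)$, and $G$ acts through the parabolic subgroup $\cW_J$.

\begin{proof}[Proof of Theorem \ref{smooth}]
Suppose that a $2$-tilting bundle exists. Take a full exceptional sequence $(E_i)$ by Theorem \ref{main}. Over $k_s$, each $E_i$ splits into copies of $m_i$ pairwise orthogonal exceptional objects $E_{ij}$, permuted transitively by $G$. Their classes form a basis of $K_0(X_s,\alpha)$, and unimodularity gives $\chi(E_{ij},E_{ij})=1$.

Let $\Lambda=\{x\in K_0(X_s,\alpha)\mid\chi(E_i,x)=0\text{ for all }i\}$. The differences $[E_{ij}]-[E_{ij'}]$ lie in $\Lambda$ and span a primitive sublattice of the same rank, so they span $\Lambda$. They have rank zero, so $\chi$ is symmetric on $\Lambda$. Semiorthogonality now shows that $\Lambda$ is the orthogonal sum of the root lattices $A_{m_i-1}$.

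Let $\lambda\in\Phi(X,\alpha)$ and $L\in\cP$. The class $[L(\lambda)]-[L]$ has Chern character $(0,\lambda,j)$ with $j\in\Z$. Subtracting $j$ times the class of a point gives $x_\lambda$ with $\ch x_\lambda=(0,\lambda,0)$. By \eqref{RR}, we have $x_\lambda\in\Lambda$ and $\chi(x_\lambda,x_{\lambda'})=-\lambda\cdot\lambda'$. In a sum of lattices of type $A$, no four roots have the Dynkin diagram $D_4$. So all components of $\Phi(X,\alpha)$ are of type $A$.

Conversely, assume that all components are of type $A$. We claim that there is a $G$-stable set $\{L_1,\dots,L_m\}\subset\cP$ with $dm\geq5$ whose pairwise differences are roots.

If $d\geq7$, then $G$ permutes a basis of $\Pic X_s$. So $H^1(G,\Pic X_s)=0$, and $G$ fixes a point of $\cP$. If $d=5$ or $6$, then $G$ fixes a vertex of the alcove, and all vertices are special. In these cases we take $m=1$.

If $d\leq3$, the affine diagram has a single branch node, and $J$ omits this node or one of its neighbours. Let $J'$ be the complement of such an omitted node. Let $o$ be the end of a longest arm. It is a special node, at distance $5$, $3$, $2$ from the branch node for $d=1,2,3$. The component of $J'$ containing $o$ is therefore a chain $A_{m-1}$ ending at $o$, with $m\geq5$, $3$, $2$ respectively.

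If $d=4$, all four leaves of the affine diagram are special. Enlarge $J$, if necessary, to a proper subdiagram $J'$ of type $A$ that contains a leaf $o$. The component of $o$ is a chain $A_{m-1}$ ending at $o$, with $m\geq2$.

For $d\leq4$, choose $L\in\cP$ over the vertex opposite to the wall $o$. The simple affine root $o$ has value $1$ at $L$, and the others vanish there. So the $\cW_{J'}$-orbit of $L$ is a translate of the set of weights of the standard representation of $A_{m-1}$. This proves the claim.

Let $H$ be ample on $X$. A root $\lambda$ has $\chi(\O(\lambda))=0=h^2(\O(\lambda))$, and $h^0(\O(\lambda))=0$ if $H\cdot\lambda\leq0$. So $L_1,\dots,L_m$, ordered by $H$-degree, form an exceptional sequence in which members of equal degree are orthogonal. Galois conjugates have equal degree.

Define the $L_i$ over a finite Galois extension $k_1/k$, and let $E$ be the direct image of $\bigoplus L_i$ on $X$. The part of $E$ coming from one $G$-orbit is pretilting with semisimple endomorphism algebra. Hence $E$ is a sum of the members of an exceptional sequence of bundles with the same slope $\mu$. Over $k_s$ it becomes $(\bigoplus L_i)^{[k_1:k]}$, so $a(E)=1/m<d/4$.

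By Proposition \ref{gap}(1), $\D(X,\alpha)$ has a semiorthogonal decomposition whose components have silting objects. A direct sum of suitable shifts of these is silting, and Theorem \ref{main} applies.
\end{proof}

\begin{Cor}\label{order}
Let $n$ be the order of $\alpha$ modulo the image of $\Br k$. If $nd\geq5$, then $(X,\alpha)$ has a $2$-tilting bundle.
\end{Cor}
\begin{proof}
Otherwise $d\leq4$, and $J$ contains a branch node together with its three neighbours. Choose a node outside $J$, and let $h$ be its coefficient in the minimal imaginary root. The diagrams $\widetilde E_8,\widetilde E_7,\widetilde E_6,\widetilde D_5$ give $h\leq4,2,1,1$ respectively. So $hd\leq4$.

The group $G$ fixes the vertex $v$ of the alcove opposite to this node, and $h(v-\ell)$ is a weight. Hence $h\ell+\Pic X_s$ has a $G$-fixed point. This is a $G$-invariant line bundle $L$ on $(X_s,h\alpha)$. Its direct image from a finite Galois extension is a bundle $V$ on $(X,h\alpha)$ with $V_s$ a sum of copies of $L$. Then $\sEnd V\cong\End V\otimes_k\O_X$, so $h\alpha$ is constant. Thus $nd\leq hd\leq4$, a contradiction.
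\end{proof}

\begin{Ex}\label{cubic}
Let $X$ have Picard rank one and $d\leq4$. Then $J$ omits exactly one node, so $(X,\alpha)$ has a $2$-tilting bundle precisely in the following cases.
\[
\begin{array}{c|l}
d&\Phi(X,\alpha)\\\hline
4&A_3+2A_1\\
3&A_5+A_1,\quad 3A_2\\
2&A_7,\quad A_5+A_2,\quad 2A_3+A_1\\
1&A_8,\quad A_7+A_1,\quad 2A_4,\quad A_5+A_2+A_1
\end{array}
\]
These match the block sizes of the ten types of three-block collections of degree at most $4$ in \cite{KN}. For instance, the cubic $x^3+y^3+z^3+2w^3=0$ over $\Q(\zeta_3)$ has Picard rank one and non-constant Brauer classes \cite{CTKS}. It has an $\alpha$-twisted $2$-tilting bundle if and only if $\alpha$ is non-constant.
\end{Ex}

\subsection{Untwisted surfaces and their minimal models}

We return to regular surfaces and take $\alpha=0$.

\begin{Thm}\label{untw}
For a surface $X$, the following are equivalent.
\begin{enumerate}
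\item $X$ has a $2$-tilting bundle.
\item $X$ has a $2$-tilting bundle with $\O_X$ as a direct summand.
\item $X$ is weak del Pezzo, $H^1(X,\O_X)=0$, and some minimal model $Y$ has $K_Y^2\geq5$.
\item $X$ is weak del Pezzo, $H^1(X,\O_X)=0$, and every minimal model $Y$ has $K_Y^2\geq5$.
\end{enumerate}
\end{Thm}

By Proposition \ref{nece} we may assume that $X$ is weak del Pezzo with $H^1(X,\O_X)=0$. Both properties pass to contractions of $X$.

Let $\Gamma\subset X$ be an integral curve with $\Gamma^2<0$, and put $l=h^0(\O_\Gamma)$. All intersection numbers with $\Gamma$ are divisible by $l$. So adjunction gives $(\Gamma^2,K\cdot\Gamma)=(-l,-l)$ or $(-2l,0)$. In the first case $\Gamma$ is an exceptional curve of the first kind. In the second case the reflection $D\mapsto D+(D\cdot\Gamma/l)\Gamma$ is an isometry of $\Num X$ fixing $K$.

\begin{Lem}\label{contract}
Let $D_1,\dots,D_s\in\Num X$ be pairwise orthogonal, with $D_j^2=K\cdot D_j=-\delta_j<0$ and $D_j\cdot\Num X\subseteq\delta_j\Z$. Then $X$ contracts to a surface $Y$ with $K_Y^2=d+\sum\delta_j$.
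\end{Lem}
\begin{proof}
By Riemann--Roch, all images of $D_1$ under products of the above reflections are effective. Apply such a product to all the $D_j$ so that $D_1$ has minimal degree with respect to an ample divisor. Then $D_1\cdot\Gamma\geq0$ whenever $K\cdot\Gamma=0$.

As $D_1^2<0$, there is an exceptional curve $\Gamma$ of the first kind with $D_1\cdot\Gamma=-tl$ and $t\geq1$. The class $D_1-t\Gamma$ is effective, so $\delta_1\geq tl$ by nefness of $-K$. But $\delta_1$ divides $tl$, so $\delta_1=tl$. Now $D_1-t\Gamma$ is orthogonal to $K$ and has square $t(t-1)l\geq0$. The Hodge index theorem gives $t=1$ and $D_1=\Gamma$. Contract $\Gamma$. The other $D_j$ are pulled back from the contraction, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{untw}]
The implication (2)$\Rightarrow$(1) is trivial. Minimal models of $X$ are Mori fibre spaces, so (3)$\Leftrightarrow$(4) follows from Proposition \ref{sark}.

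(1)$\Rightarrow$(3). Use the sequence and the notation of Proposition \ref{red}. The restriction $(Z_j)_C$ has rank zero, and its endomorphism ring is a division algebra of dimension $\delta_j:=\delta(Z_j)$. So it is a shift of the structure sheaf of a point of degree $\delta_j$. After a shift, $K\cdot D_j=-\delta_j=D_j^2$. Moreover, $\delta_j$ divides $\chi(Z_j,\O_X)-\chi(Z_j,\O_X(B))=D_j\cdot B$ for each divisor $B$. By Lemma \ref{contract}, $X$ contracts to a surface of degree $d+\sum\delta_j=d'$. It suffices to show that $d'\geq5$.

The number $\delta(F_i)$ divides $r_i^2d$ and $\chi(F_i,Z_j)=r_i\delta_j$, so $w_i$ is an integer. Since $[\O_X]$ is an integral combination of the classes in the sequence, the $r_i$ have no common factor. From $d'r_i^2=w_i\delta(F_i)$ we see that $\gcd(w_1,\dots,w_n)$ divides $d'$.

In case (b), $(w_1-4)(w_3-4)=16$. So $(w_1,w_3)$ is $(5,20)$, $(6,12)$ or $(8,8)$, up to order.

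In case (a), arrange $w_1\leq w_2\leq w_3\leq w_1+w_2$. The function $(w_1+w_2+x)^2/x$ decreases for $w_2\leq x\leq w_1+w_2$, and its value at $w_3$ is $w_1w_2$. Hence
\[4(1+w_1/w_2)\leq w_1\leq(2+w_1/w_2)^2.\]
This leaves eight pairs $(w_1,w_2)$. For $(5,21)$, $(6,13)$, $(7,10)$ and $(8,9)$, the quadratic equation for $w_3$ has the non-square discriminants $105$, $156$, $140$ and $288$. The other four give the triples
\[(5,20,25),\qquad(6,12,18),\qquad(8,8,16),\qquad(9,9,9).\]
In every case the greatest common divisor is at least $5$.

(3)$\Rightarrow$(2). Proposition \ref{gap}(2), applied to $\O_Y$, gives a tilting bundle $P\oplus\O_Y$ with $\RHom(\O_Y,P)=0$. We show that tilting bundles of this form persist under a blow-up $f\colon Y'\to Y$ of a closed point.

Let $\Gamma$ be the exceptional curve. Orlov's formula, valid for regular centres \cite{BS}, gives $\D^b(\Coh Y')=\langle f^*P,\O,\O_\Gamma\rangle$ with $\O_\Gamma$ exceptional. The left mutation of $\O_\Gamma$ through $\O$ is the bundle $V=\ker(H^0(\O_\Gamma)\otimes_k\O\to\O_\Gamma)$. Its defining sequence shows that $\Ext^{>0}(V,\O)=0$ and $\Ext^2(f^*P,V)=0$. Apply Lemma \ref{glue} to $U=f^*P$ and $V$. The resulting pretilting bundle $P'$ satisfies $\RHom(\O,P')=0$ and $\Ext^{>0}(P',\O)=0$. So $P'\oplus\O$ is tilting.

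By induction $X$ has a tilting bundle $P\oplus\O_X$ with $\RHom(\O_X,P)=0$. Lemma \ref{res}(2) gives $H^1(C,P_C^\vee)=0$, so all summands of $P^\vee$ have non-negative slope. Now apply Proposition \ref{window} to $P^\vee\oplus\O_X$.
\end{proof}

\begin{Ex}
Let $k=\mathbb F_p(t_0,\dots,t_3)$, and let $X\subset\mathbb P^3$ be defined by $\sum t_ix_i^p=0$. This surface is regular and $H^1(X,\O_X)=0$. Geometrically it is a plane of multiplicity $p$, so it has Picard rank one. For $p=2$ it has degree $8$ and has a $2$-tilting bundle. For $p=3$ it has degree $3$ and has none.
\end{Ex}

\section{Applications to non-commutative crepant resolutions}

Let $X$ be a surface with $-K$ ample, and put $R=\bigoplus_{n\geq0}H^0(\omega^{-n})$. If $R$ is Cohen--Macaulay, then $H^1(X,\O_X)=0$, and we assume this vanishing. Restriction to $C$ and Serre duality then give $H^1(\omega^n)=0$ for all $n$. So $R$ is a Gorenstein normal domain with canonical module $R(-1)$.

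For a nonzero bundle $V$ on $(X,\alpha)$, put
\[\Lambda(V)=\bigoplus_{n\in\Z}\Hom(V,V\otimes\omega^{-n}).\]
This $R$-algebra is reflexive, and it is Azumaya away from the vertex. We call it a \emph{graded $\alpha$-twisted NCCR} if it is maximal Cohen--Macaulay and has finite global dimension (compare \cite{SV}). For $\alpha=0$ these are exactly the NCCRs $\End_R(M)$ of \cite{VdB} with $M$ graded.

\begin{Thm}\label{nccr}
The ring $R$ has a graded $\alpha$-twisted NCCR if and only if $(X,\alpha)$ satisfies the conditions of Theorem \ref{main}. In particular, $R$ has an NCCR given by a graded module if and only if the minimal models of $X$ have degree at least $5$.
\end{Thm}

For $\alpha=0$, the passage from a $2$-tilting bundle to an NCCR is \cite[Theorem 4.3]{Tom}. In the other direction, Nordskova and Van den Bergh \cite{NV} showed that NCCRs of cones over classical del Pezzo surfaces come from geometric helices. Our use of the minimal resolution below follows \cite{MM}.

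\begin{proof}
The algebra $\Lambda=\Lambda(V)$ is maximal Cohen--Macaulay if and only if $\Ext^1(V,V\otimes\omega^n)=0$ for all $n\in\Z$. For a $2$-tilting bundle $V$ this holds by Lemma \ref{crit} and Serre duality. In that case the pullback of $V$ to the total space of $\omega$ is tilting, with endomorphism algebra $\Lambda$. A tilting object in a noetherian abelian category of finite global dimension has an endomorphism ring of finite global dimension \cite[Theorem 1]{KK}. So $\Lambda$ is a twisted NCCR.

Conversely, let $\Lambda$ be a twisted NCCR. By the last assertion of Lemma \ref{res}, the indecomposable summands of $V$ restrict to indecomposable, hence semistable, bundles on $C$. Twisting them by powers of $\omega$ changes only the grading of $\Lambda$, so we may assume that their slopes lie in $[0,d)$. Then $\Hom(V,V\otimes\omega^n)=0$ for $n>0$. Thus $\Lambda$ is non-negatively graded, and $\Ext^{>0}(V,V\otimes\omega^{-n})=0$ for $n\geq0$. It remains to show that $V$ generates.

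Let $P_\bullet$ be the minimal graded projective resolution of $\Lambda_0$. It is finite, $P_0=\Lambda$, and the other terms are generated in degrees $\geq1$. The trace pairing gives $\Lambda\cong\RHom_R(\Lambda,R)$, so
\[\RHom_\Lambda(\Lambda_0,\Lambda)\cong\RHom_R(\Lambda_0,R)\cong\Lambda_0^*(1)[-3].\]
Hence $\Hom_\Lambda(P_\bullet,\Lambda)$ is a shifted minimal resolution of a module concentrated in degree $-1$. Therefore $P_i$ is generated in degree exactly $1$ for $i\geq1$.

Sheafifying $P_\bullet$ gives $V\in\thick(V\otimes\omega)$. The same argument for $V^\vee$ and $\Lambda^{\rm op}$ gives $V\in\thick(V\otimes\omega^{-1})$. So $\thick V$ contains every $V\otimes\omega^n$. For any bundle $U$, the $\Lambda$-module $\bigoplus_n\Hom(V,U\otimes\omega^{-n})$ has a finite graded projective resolution, so $U\in\thick V$. Thus $V$ is $2$-tilting. The last assertion follows from Theorem \ref{untw}.
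\end{proof}

For example, the cone over the diagonal cubic of Example \ref{cubic} has a graded twisted NCCR but no graded untwisted one.

\appendix
\section{Degrees of birational Mori fibre spaces}

For smooth geometrically rational surfaces over perfect fields, the following is a classical consequence of the work of Manin and Iskovskikh. We give a numerical proof that covers geometrically non-reduced surfaces.

\begin{Prop}\label{sark}
Let $Y$ and $Y'$ be birational surfaces that are Mori fibre spaces. Then $K_Y^2\geq5$ if and only if $K_{Y'}^2\geq5$.
\end{Prop}
\begin{proof}
By \cite[Theorem A]{BFSZ}, a birational map between two-dimensional Mori fibre spaces over any field is a composite of Sarkisov links and isomorphisms. A link of type IV does not change the surface. Every other link, possibly after inversion, starts with the blow-up $Z\to Y$ of a closed point, say of degree $m$. Put $e=K_Y^2$. Then $\Num Z=\Num Y\oplus\langle-m\rangle$ and $K_Z^2=e-m$.

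\emph{Types I and III.} Here $Y$ has Picard rank one, and $Y'=Z$ is a del Pezzo surface fibred over a curve. The fibre class is isotropic, so $e=tu^2$ and $m=tv^2$ for positive integers $t$ and $u>v$. If $K_Z^2=t(u^2-v^2)\leq4$, then $(t,u,v)=(1,2,1)$ and $e=4$. The converse is clear.

\emph{Type II over a curve.} Here $Z\to Y'$ is the blow-up of a point of degree $m'$ over the same curve. If $F$ is the fibre class, then $F^\perp\subset\Num Z$ modulo its radical is isometric to both $\langle-m\rangle$ and $\langle-m'\rangle$. So $m=m'$, and the degree is unchanged.

\emph{Type II over a point.} Here $Y$ and $Y'$ have Picard rank one, $Z$ is del Pezzo, and $Z\to Y'$ is the blow-up of a point of degree $m'$. Suppose that $e\leq4$ and $e':=K_{Y'}^2>e$. Then $m<e$ and $m'>m$.

The class $K_Y$ generates $\Num Y$. Otherwise $K_Y=-2B$ with $B^2=1$, and $B\cdot(B+K_Y)$ would be odd. Let $h$ be the square of a generator of $\Num Y'$. Comparing discriminants gives $me=m'h$. Also $e'=e-m+m'$, and $e'/h$ is the square of an integer. The possibilities allowed by the first two equations are as follows.
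\[
\begin{array}{c|cccccc}
(e,m)&(2,1)&(3,1)&(3,2)&(4,1)&(4,2)&(4,3)\\\hline
m'&2&3&3,\ 6&2,\ 4&4,\ 8&4,\ 6,\ 12\\
e'/h&3&5&2,\ 7&\frac52,\ 7&3,\ 10&\frac53,\ \frac72,\ 13
\end{array}
\]
No entry in the last row is a square, a contradiction. By symmetry this finishes the proof.
\end{proof}

\end{document}
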